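\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tS}{\tilde{S}}
\DeclareMathOperator{\hdim}{hdim}
\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\begin{document}
\title{Sharp estimates for the volume entropy of flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the volume entropy of any length metric on a closed surface of genus $g\geq 2$ is determined, up to an explicit error, by two loops and an arc joining them. The dependence of the error on the genus is optimal.
For flat surfaces of area 1 we deduce the slowest and the fastest rate at which the entropy and the Hausdorff dimension of the Gromov boundary diverge in moduli space.
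\end{abstract}
\maketitle

\section{Introduction}
Half-translation structures of area 1 on a closed surface of genus $g\geq2$ form a moduli space $\Q_g$, and each point of $\Q_g$ carries a flat cone metric. Dankwart \cite{Dan} proved that the volume entropy $e(S)$ and the Hausdorff dimension $\hdim(S)$ of the Gromov boundary of the universal cover are proper functions on $\Q_g$. We ask how large these functions are.

The answer for the entropy does not use flatness. So let $S$ be a closed oriented surface of genus $g\geq 2$ with any length metric. We compare $e(S)$ with three quantities, which are defined precisely in Section \ref{secbarbell}.
\begin{enumerate}[(1)]
\item The length $l_0(S)$ of the shortest essential loop.
\item The Margulis constant $\mu(S)$, the least length at which two non-commuting loops appear at a common base point.
\item The \textit{barbell entropy} $b(S)$. A barbell consists of two loops of lengths $l,l'$ and a connecting arc of length $\tau\geq0$, such that the loops do not commute when compared along the arc. As a metric graph it has the entropy $h>0$ given by
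\begin{equation}\label{eqbarbell}
(\exp(hl)-1)(\exp(hl')-1)\exp(2h\tau)=4 .
\end{equation}
The number $b(S)$ is the supremum of $h$ over all barbells in $S$.
\end{enumerate}

\begin{Thm*}[Theorems \ref{thmsys} and \ref{thmmain}, Corollary \ref{corratio}]
Every length metric on a closed oriented surface $S$ of genus $g\geq2$ satisfies
$$b(S)\leq e(S)\leq b(S)+\frac{2\log g+14\log(\mu(S)b(S))+50}{\mu(S)} .$$
In particular $1\leq e(S)/b(S)\leq 2\log_3 g+52$, and in fixed genus $e(S)/b(S)$ tends to $1$ when $\mu(S)e(S)\to\infty$. Moreover,
$$e(S)\,l_0(S)\leq 2\log(24g-12).$$
\end{Thm*}

There is no assumption on curvature, area or diameter. For flat surfaces we obtain the following quantitative form of Dankwart's theorem. Here $\rho(S)$ is the maximal distance of a point from the singularities.

\begin{Thm*}[Theorem \ref{thmflat}, Corollary \ref{corhdim}]
Let $S\in\Q_g$ and suppose that $l_0=l_0(S)\leq 1/3$. Then
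$$\frac{\sqrt\pi}{2}\left(\log\frac1{l_0}-\log\log\frac1{l_0}\right)\leq e(S)\leq\frac{2\log(24g-12)}{l_0}.$$
Up to factors depending only on $g$, the dimension $\hdim(S)$ equals $\rho(S)b(S)$ and lies between $\log(1/l_0)$ and $l_0^{-2}$.
\end{Thm*}

Two families in $\Q_g$ show that these estimates are sharp (Proposition \ref{propex}). The terms $2\log g$, $2\log_3g$ and $2\log(24g-12)$ are optimal up to additive constants. The constant $\sqrt\pi/2$ is the best one that holds in every genus, and both rates for $\hdim$ occur. We do not determine the best additive constants, nor the best term in place of $14\log(\mu b)$. In a fixed genus we only locate the best replacement for $\sqrt\pi/2$ between $\sqrt{\pi}/2$ and $\sqrt{g\tan(\pi/4g)}$. These two numbers differ by less than three percent.

We also remove the half-translation hypothesis from Dankwart's entropy criterion. It holds for all nonpositively curved flat metrics with a bounded number of cone points (Theorem \ref{thmcone}).

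Lower bounds for the entropy from two loops are well known. The argument of \cite{Dan} uses them, and it yields $e\geq c(g)\log(1/l_0)$ for small $l_0$ with an unspecified constant. The case $\tau=0$ of the inequality $b\leq e$ is the curvature-free collar lemma of Balacheff and Merlin \cite{BM}; see also \cite{BCGS,Cer}. The main point of this paper is the converse.

The closest earlier upper bound is due to Martone and Zhang \cite[Theorem 1.4]{MZ}. It is stated for geodesic currents, and so applies to flat surfaces by \cite{DLR}. With $K$ their panted systole length, it gives
$$\tfrac14\log2\leq eK\leq C(g)\log(2+K/l_0),$$
and they deduce $e\,l_0\leq C(g)$. Their constants depend exponentially on the genus, and the ratio of the two bounds is unbounded on $\Q_g$. The upper bounds of Katz and Sabourau \cite{KS,Sab} involve the area. For negatively curved metrics of fixed area and bounded diameter, Barthelm\'e and Erchenko \cite[Section 5]{BE} show that $e\to\infty$ exactly when $l_0\to0$.

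Section \ref{secprel} fixes notation and contains the lower bound. Section \ref{sectools} provides three geometric tools. The upper bounds are proved in Section \ref{secupper}. Section \ref{secmoduli} treats flat surfaces and the examples.

\section{Preliminaries about entropy and cone metrics}\label{secprel}
\subsection{Entropy and barbells}\label{secbarbell}
\textbf{Convention:} $S$ is a closed connected oriented surface of genus $g\geq 2$, with a length metric which induces its topology.

Let $(\tS,d)$ be the universal cover with the lifted length metric, and let $\Gamma$ be the deck group. Every nontrivial element of $\Gamma$ lies in a unique maximal cyclic subgroup. This subgroup is its centralizer and is self-normalizing. Two non-commuting elements freely generate a free group.

Fix $x\in\tS$. Let $N(R)$ be the maximal number of points of $\Gamma x$ in a closed ball of radius $R$ in $\tS$. The \textit{entropy} is $e(S)=\limsup_{R\to\infty} R^{-1}\log N(R)$. By cocompactness, one gets the same value from the balls about any fixed center. Write $|\gamma|_z=d(z,\gamma z)$ and put
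$$l_0(S)=\inf_{z,\ \gamma\neq1}|\gamma|_z,\qquad \mu(S)=\inf_{z,\ \alpha\beta\neq\beta\alpha}\max\{|\alpha|_z,|\beta|_z\}.$$
Let $h(l,l',\tau)$ be the positive solution of \eqref{eqbarbell}. It decreases in each variable and is homogeneous of degree $-1$, and $h(l,l,0)=\log(3)/l$. A \textit{barbell} is given by points $z,z'\in\tS$ and non-commuting $\alpha,\beta\in\Gamma$. Its entropy is $h(|\alpha|_z,|\beta|_{z'},d(z,z'))$, and $b(S)$ is the supremum of these numbers.

\begin{Lem}\label{lemlower}
We have $\log(3)/\mu(S)\leq b(S)\leq\log(3)/l_0(S)$ and $b(S)\leq e(S)$.
\end{Lem}
\begin{proof}
The first two inequalities follow from the definitions. Consider a barbell with parameters $l,l',\tau$ and entropy $h$. The elements $\gamma=\alpha^{j_1}\beta^{k_1}\cdots\alpha^{j_n}\beta^{k_n}$ with nonzero exponents are distinct, and $|\gamma|_z\leq\sum_i(|j_i|l+|k_i|l'+2\tau)$. Hence
$$\sum_{\gamma\in\Gamma}\exp(-h|\gamma|_z)\geq\sum_{n\geq1}\left(\frac{4\exp(-2h\tau)}{(\exp(hl)-1)(\exp(hl')-1)}\right)^n=\infty,$$
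so $e(S)\geq h$.
\end{proof}

\begin{Lem}\label{lemapprox}
Every length metric on $S$ is a uniform limit of real analytic Riemannian metrics. The quantities $e,l_0,\mu,b$ are continuous under uniform convergence of length metrics.
\end{Lem}
\begin{proof}
By Ntalampekos and Romney \cite[Theorem 1.1]{NR}, every length metric on a closed surface is a uniform limit of polyhedral metrics. Round off the vertices, and approximate the resulting smooth metric tensor by an analytic one.

Suppose that a second length metric differs from the given one by at most $\epsilon$, where $\epsilon$ is small compared to $l_0=l_0(S)$. Loops in a ball of radius less than $l_0/2$ are contractible in $S$. So two points of $\tS$ at distance $a\leq l_0/10$ in one lifted metric have distance at most $a+\epsilon$ in the other. Subdividing geodesics, we find that each lifted metric is at most $(1+\kappa)$ times the other plus $\kappa$, where $\kappa\to0$ as $\epsilon\to0$. This proves the claim for $e,l_0,\mu$.

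By \eqref{eqbarbell} we have $h(l,l',\tau+\kappa)\geq h(l+\kappa,l'+\kappa,\tau)$. So the additive error can be absorbed into the loop lengths, which are bounded from below. The entropies of all barbells therefore change by factors which tend uniformly to 1.
\end{proof}

\subsection{Cone surfaces and flat surfaces}
A \textit{cone surface} is a surface of area 1 which is locally euclidean outside finitely many cone points, each of angle greater than $2\pi$. Its universal cover is a CAT(0) space \cite{BH}. It is a \textit{flat surface} if the metric comes from a half-translation structure, that is, from charts with transition maps $z\mapsto\pm z+c$. These surfaces form $\Q_g$. A sequence diverges in $\Q_g$ if and only if $l_0$ tends to zero \cite[Section 4]{Dan}.

For $S\in\Q_g$ let $\delta_{\inf}$ be the infimum of all $\delta$ for which the triangles in $\tS$ are $\delta$-slim. As in \cite{Dan}, the Gromov boundary carries the visual metrics with base $\xi$, where $2\delta_{\inf}\log\xi=\log2$. Coornaert's theorem \cite{Coo} gives $\hdim(S)=e(S)/\log\xi$. By \cite[Proposition 4.1]{Dan} we have $\rho(S)/2\leq\delta_{\inf}\leq2\rho(S)$. Thus
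\begin{equation}\label{eqhdim}
\rho(S)e(S)\leq\log(2)\hdim(S)\leq4\rho(S)e(S).
\end{equation}

\section{Separating segments, twisting and collars}\label{sectools}
We establish three facts.
\begin{enumerate}[(1)]
\item A point of $\tS$ is enclosed by at most $24g-12$ geodesic segments which issue from other points of its orbit.
\item A path of given length can wind many times around a curve only if it passes a point where that curve is short.
\item On a flat surface, the width of the collar about a shortest closed geodesic has a bound independent of the genus.
\end{enumerate}

\subsection{Separating segments}
The first lemma uses the classical cell decomposition given by the cut locus. Let $D$ be the diameter of $S$.

\begin{Lem}\label{lemsep}
Let the metric be real analytic, let $y\in\tS$, and let $Z$ be a subgroup of $\Gamma$. There are at most $24g-12$ unit speed geodesics $\sigma_j:[0,a_j]\to\tS$ with the following properties.
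\begin{enumerate}
\item Every path from $y$ to a point at distance more than $3D$ from $Zy$ meets $Z\sigma_j$ for some $j$.
\item If $|\gamma|_y\geq2r$ for all $\gamma\notin Z$, then for all $j$ and $a$
$$d(Zy,\sigma_j(a))\geq r+|a-r|.$$
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\bar y\in S$ be the image of $y$. By Myers \cite{My}, the cut locus of $\bar y$ is a finite graph, and its complement is an open disc. Repeatedly remove leaves, and then suppress the vertices of valence two. The remaining graph has Euler characteristic $1-2g$ and all valences at least three. So it has $E\leq6g-3$ edges.

Its complement is a polygon containing $\bar y$. Each corner of the polygon is reached by a minimizing geodesic from $\bar y$. Choose one for each corner and call these arcs \textit{radial}. They cut $S$ into $E$ quadrilaterals, one around each edge. Every quadrilateral has two opposite corners at $\bar y$.

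Lift this decomposition to $\tS$. A lifted radial arc $\sigma$ starts in $\Gamma y$ and satisfies $d(\sigma(a),\Gamma y)=a$. Each quadrilateral is the union of two triangles which lie in the Dirichlet regions of its two corners in $\Gamma y$. Hence it is within $3D$ of either of these corners.

At most $2E$ quadrilaterals have a corner at $y$. Let the $\sigma_j$ be those of their sides which start outside $Zy$. There are at most $4E\leq24g-12$ of them.

Let $W$ be the union of the closed quadrilaterals with a corner in $Zy$. A path as in (1) leaves $W$, so it meets $\partial W$. A point of $\partial W$ lies on a common side of a quadrilateral in $W$ and a quadrilateral not in $W$. This side starts at a corner of the second quadrilateral, hence outside $Zy$. So it is a $Z$-translate of some $\sigma_j$, which proves (1).

For (2), let $y'\in Zy$. Then $d(y',\sigma_j(a))\geq d(\Gamma y,\sigma_j(a))=a$. Also $d(y',\sigma_j(0))\geq2r$, so $d(y',\sigma_j(a))\geq2r-a$. The larger of these two bounds is $r+|a-r|$.
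\end{proof}

\subsection{Twisting}
The next lemma is a metric form of Hopf's theorem on loops of closed paths \cite{Hopf}.

\begin{Lem}\label{lemtwist}
Let $\alpha\neq1$, $Z=\langle\alpha\rangle$ and $\lambda>0$. Call a path admissible if $|\alpha|_z\geq\lambda$ at all of its points $z$.
\begin{enumerate}
\item An admissible path from $z$ to $\alpha^kz$ has length at least $|k|\lambda$.
\item At most $1+2T/\lambda$ points of a given $Z$-orbit can be reached from a given point by admissible paths of length at most $T$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $c$ be an admissible path of finite length from $z$ to $\alpha^kz$, with $k\neq0$. Choose a shortest parameter interval $[u,v]$ such that $c(v)$ is the image of $c(u)$ under a nontrivial element of $Z$. By minimality, an embedded arc in $c([u,v])$ from $c(u)$ to $c(v)$ projects to an essential simple closed curve in the annulus $\tS/Z$. Hence $c(v)=\alpha^{\pm1}c(u)$, and this subpath has length at least $\lambda$.

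Delete the subpath and translate the rest of $c$ by $\alpha^{\mp1}$. The new path is admissible, ends at $\alpha^{k\mp1}z$, and is shorter by at least $\lambda$. We can repeat this until the exponent is zero, which takes at least $|k|$ repetitions. This proves (1).

Any two points as in (2) are joined by an admissible path of length at most $2T$. So their exponents differ by at most $2T/\lambda$.
\end{proof}

\subsection{Collars on cone surfaces}\label{seccollar}
Let $S$ be a cone surface and let $\alpha$ have translation length $l_0=l_0(S)$. Then $Z=\langle\alpha\rangle$ is maximal cyclic. The set $A=\{z:|\alpha|_z=l_0\}$ is a geodesic line or a closed flat strip. Put
$$w=\tfrac12\min_{\gamma\notin Z}d(A,\gamma A).$$
Let $V(t)$ be the length of $\{z:d(z,A)=t\}/Z$ for $t>0$, and let $V(0)=2l_0$.

\begin{Lem}\label{lemcollar}
Suppose that $S$ has at most $n$ cone points.
\begin{enumerate}
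\item On $[0,w]$ the function $V$ is piecewise linear with at most $n+1$ pieces, and $\int_0^wV\leq1$.
\item If $d(z,A)=t$, then $|\alpha|_z\leq V(t)$.
\item If $S\in\Q_g$, then $w\leq1/\sqrt\pi$.
\end{enumerate}
\end{Lem}
\begin{proof}
Since $A$ is convex, each level set projects to two convex closed curves in $\tS/Z$, both homotopic to the core. This gives (2). These curves consist of straight segments and circular arcs, and $V'(t)$ is their total geodesic curvature. By the Gauss--Bonnet formula,
$$V(t)=2l_0+(\kappa_1+\kappa_2)t+\sum_v(\theta_v-2\pi)\max\{0,t-d(v,A)\}.$$
Here $v$ runs over the $Z$-orbits of cone points outside $A$, and $\theta_v$ is the cone angle. The number $\kappa_i\geq0$ is the total excess over $\pi$ of the outer angles along the $i$-th side of $A/Z$. The open $w$-neighborhood of $A/Z$ embeds in $S$, so (1) follows.

If $\kappa_i=0$, the nearby parallel curves are closed geodesics of length $l_0$, contrary to the definition of $A$. On a flat surface the holonomy is $\pm1$, so $\kappa_i$ is a multiple of $\pi$. Hence $V(t)\geq2\pi t$, and (1) gives $\pi w^2\leq1$.
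\end{proof}

\section{Upper bounds for the entropy}\label{secupper}
By Lemma \ref{lemapprox} we may assume in all proofs of this section that the metric is real analytic. We abbreviate $K=24g-12$.

\begin{Thm}\label{thmsys}
Every length metric on $S$ satisfies $e(S)\,l_0(S)\leq2\log(24g-12)$.
\end{Thm}
\begin{proof}
Let $r=l_0(S)/2$ and $y\in\tS$. Apply Lemma \ref{lemsep} with $Z$ trivial, and put $p_j=\sigma_j(\min\{r,a_j\})$. If $q\in\Gamma x$ and $d(y,q)>3D$, then a geodesic from $y$ to $q$ passes through some point $z=\sigma_j(a)$. Therefore
$$d(p_j,q)\leq|a-r|+d(z,q)\leq d(y,z)-r+d(z,q)=d(y,q)-r.$$
As $y$ is arbitrary, $N(R)\leq N(3D)+K\,N(R-r)$. Iterating gives $e(S)\leq\log(K)/r$.
\end{proof}

\begin{Thm}\label{thmmain}
Every length metric on $S$ satisfies, with $b=b(S)$ and $\mu=\mu(S)$,
$$b\leq e(S)\leq b+\frac{2\log g+14\log(\mu b)+50}{\mu}.$$
\end{Thm}

The lower bound is Lemma \ref{lemlower}. For the upper bound we replace geodesics by chains of steps of length at least $\mu/2$. Up to twisting, Lemma \ref{lemsep} leaves few choices for each step. The twisting is then paid for by the barbells which join consecutive short curves along the chain.

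Put $r=\mu/2$ and $\omega=\mu b$, so that $\omega\geq\log 3>1$. Set
$$t=\frac{2\log g+14\log\omega+49}{\mu},\qquad s=b+\frac1\mu+t,\qquad\eta=\frac1{8s}.$$
Then $2\eta<r/2$. We have to show that $e(S)\leq s$.

For $y\in\tS$, the nontrivial elements $\gamma$ with $|\gamma|_y<\mu$ commute with each other. Let $Z_y$ be the maximal cyclic subgroup containing them, and let $Z_y$ be trivial if there are none. Apply Lemma \ref{lemsep} to $y$ and $Z_y$, and define
$$P(y)=\{\zeta\sigma_j(a):\ \zeta\in Z_y,\ j\text{ arbitrary},\ a\in\eta\Z\cap[0,a_j]\}.$$
A \textit{step} is a pair $(y,p)$ with $p\in P(y)$, together with one chosen geodesic $[y,p]$. Its length is at least $r$. The group $\Gamma$ acts freely and $Z_{\gamma y}=\gamma Z_y\gamma^{-1}$. So we can make these choices, and all enumerations below, $\Gamma$-equivariantly.

A \textit{chain} is a sequence $x=y_0,y_1,\dots,y_m$, with $m\geq0$, in which each $(y_i,y_{i+1})$ is a step. Its \textit{length} is $L=\sum d(y_i,y_{i+1})$ and its \textit{cost} is $L-2m\eta$. Let $M(R)$ be the number of points which are endpoints of chains of cost at most $R$.

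\begin{Lem}\label{lemchain}
We have $e(S)\leq\limsup_{R\to\infty} R^{-1}\log M(R)$.
\end{Lem}
\begin{proof}
Let $q\in\Gamma x$ with $d(x,q)\leq R$. We construct a chain inductively. If $d(Z_{y_i}y_i,q)\leq3D$, we stop. Otherwise, by Lemma \ref{lemsep}, a geodesic from $y_i$ to $q$ passes within $\eta$ of some point $y_{i+1}\in P(y_i)$. Then
$$d(y_i,y_{i+1})-2\eta\leq d(y_i,q)-d(y_{i+1},q).$$
The left side is at least $r/2$, so the construction stops. The resulting chain has cost at most $R$, and $d(y_m,q)\leq R$.

The point $q$ is within $3D$ of a point of $Z_{y_m}y_m$, which in turn is within $R+3D$ of $y_m$. By Lemma \ref{lemtwist} with $\lambda=l_0(S)$, each endpoint $y_m$ therefore arises from at most $N(3D)(1+2(R+3D)/l_0(S))$ points $q$.
\end{proof}

We now encode chains. A step $(y,p)$ has \textit{size} $k\geq1$ if
$$r+(k-1)\eta\leq d(y,p)<r+k\eta .$$
By Lemma \ref{lemsep}(2), such a step has $|a-r|<k\eta$, where $p=\zeta\sigma_j(a)$. So the steps of size $k$ from $y$ end in at most $2kK$ orbits of $Z_y$. We enumerate these orbits.

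Call the step \textit{active} if $Z_y=\langle\alpha\rangle$ is nontrivial and $|\alpha|_z<1/b$ for some $z\in[y,p]$. Otherwise call it \textit{passive}. By Lemma \ref{lemtwist}, the number of passive steps of size $k$ from $y$ which end in a given orbit is at most
\begin{equation}\label{equk}
1+2b(r+k\eta)\leq3\omega k.
\end{equation}
We enumerate them as well.

The \textit{label} of a step consists of its size, the index of its orbit and, for a passive step, its index within that orbit. There are at most $2kK\cdot3\omega k$ passive labels of size $k$, and no more active ones. The starting point $y$ and the label determine $p$ for a passive step, and they determine $Z_yp$ for an active step.

List the active steps of a chain in order. Divide this list into maximal runs on which the group $Z_{y_i}$ is constant. A \textit{block} consists of all steps of the chain from the first to the last step of a run, including the passive steps in between. By construction, consecutive blocks have different groups.

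Let $B$ be a block with group $\langle\alpha\rangle$. Let $\lambda_B<1/b$ be the minimum of $|\alpha|_z$ over the geodesics of all steps of $B$, attained at $z_B$. The \textit{level} of $B$ is the integer $\nu_B\geq0$ with
$$\exp(-\nu_B-1)<b\lambda_B\leq\exp(-\nu_B).$$
All levels are at most $\nu_0=\max\{0,-\log(b\,l_0(S))\}$.

\begin{Lem}\label{lemlevel}
A chain of length $L$ satisfies $\sum_B\nu_B\leq bL+\nu_0$.
\end{Lem}
\begin{proof}
Let $B,B'$ be consecutive blocks and put $\tau=d(z_B,z_{B'})$. The generators of their groups do not commute, so together with $z_B,z_{B'}$ they form a barbell. Its entropy is at most $b$. Since $\exp(u)-1\leq2u$ for $0\leq u\leq1$, equation \eqref{eqbarbell} gives
$$b\lambda_B\cdot b\lambda_{B'}\cdot\exp(2b\tau)\geq1 .$$
Hence $\nu_B+\nu_{B'}\leq2b\tau$. The points $z_B$ occur in order along the chain, so the distances $\tau$ add up to at most $L$. Summing over consecutive pairs, and adding the first and the last level, gives $2\sum\nu_B\leq2bL+2\nu_0$.
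\end{proof}

Each step of a chain has one of three \textit{types}: passive, first step of a block, or other active step. The types determine the blocks. The \textit{code} of the chain consists of the types and labels of its steps and the levels of its blocks.

\begin{Lem}\label{lemcode}
The chains with a given code, with step sizes $k_i$, have at most
$$\prod_B\exp(\nu_B+1)\prod_i3\omega k_i$$
different endpoints.
\end{Lem}
\begin{proof}
A step outside the blocks is passive, so its starting point and the code determine its endpoint. Now consider a block $B$, and two chains $(y_i)$, $(y_i')$ with the given code for which $B$ starts at the same point. Then $B$ has the same group $Z$ in both chains.

We claim that $y_i'\in Zy_i$ throughout $B$, including its endpoint. Suppose that $y'_i=\zeta y_i$ with $\zeta\in Z$. If the next step is passive, equivariance of the labels gives $y'_{i+1}=\zeta y_{i+1}$. If it is active, then $Z_{y_i}=Z_{y'_i}=Z$, and equivariance gives $Zy'_{i+1}=\zeta Zy_{i+1}=Zy_{i+1}$. This proves the claim.

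So the starting point of $B$ and the code determine the $Z$-orbit of its endpoint. The block is a path of length at most $T=\sum_{i\in B}(r+k_i\eta)$. It is admissible for $\lambda=\exp(-\nu_B-1)/b$. By Lemma \ref{lemtwist} and \eqref{equk}, the number of its possible endpoints is at most
$$1+2bT\exp(\nu_B+1)\leq\exp(\nu_B+1)\prod_{i\in B}3\omega k_i .$$
Multiply these bounds over all blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We have $s=t+(1+1/\omega)b$ and $2s\eta=1/4$. By Lemma \ref{lemlevel}, a chain of cost $c$ satisfies
$$\exp(-sc)\leq\exp(2\nu_0)\prod_i\exp\left(\tfrac14-tr-(k_i-1)t\eta\right)\prod_B\exp\left(-\left(1+\tfrac1\omega\right)\nu_B\right).$$
For each point counted by $M(R)$ choose one chain of cost $c\leq R$ which ends there. Then $M(R)\leq\exp(sR)\sum\exp(-sc)$, where the sum runs over the chosen chains. We group them by their codes and use Lemma \ref{lemcode}.

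Recall that $(1-\exp(-u))^{-1}\leq1+1/u$ for $u>0$. Summing over the level of one block therefore contributes
$$\sum_{\nu\geq0}\exp(1-\nu/\omega)\leq\exp(1)(1+\omega)\leq6\omega.$$
There are at most as many blocks as steps. Summing over the three types and all labels of each step, we obtain $M(R)\leq\exp(sR+2\nu_0)\sum_{m\geq0}Q^m$, where
$$Q=3\cdot6\omega\cdot\exp\left(\tfrac14-tr\right)\sum_{k\geq1}2kK(3\omega k)^2\exp(-(k-1)t\eta).$$
Now $\sum k^3u^{k-1}\leq6(1-u)^{-4}$ for $0<u<1$. Since $t\mu\geq1$, we have $s/t\leq2+\omega\leq3\omega$, and so $(1-\exp(-t\eta))^{-1}\leq1+8s/t\leq25\omega$. Hence
$$Q\leq1944\cdot25^4\exp(\tfrac14)\,K\omega^7\exp(-tr)\leq10^9\cdot24\exp(-49/2)<1 .$$
Thus $M(R)=O(\exp(sR))$, and Lemma \ref{lemchain} gives $e(S)\leq s$.
\end{proof}

\begin{Cor}\label{corratio}
We have $1\leq e(S)/b(S)\leq2\log_3g+52$. If $S_i$ have the same genus and $\mu(S_i)e(S_i)\to\infty$, then $e(S_i)/b(S_i)\to1$.
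\end{Cor}
\begin{proof}
Theorem \ref{thmmain} gives $e/b\leq1+(2\log g+14\log\omega+50)/\omega$. For the first claim use $\omega\geq\log3$ and $\log(\omega)/\omega\leq\exp(-1)$. The first claim shows that $\mu e\to\infty$ implies $\omega\to\infty$, which gives the second.
\end{proof}

\section{Rates of divergence in moduli space}\label{secmoduli}
\begin{Thm}\label{thmflat}
Let $S\in\Q_g$, and write $e=e(S)$ and $l_0=l_0(S)$. Then
\begin{equation}\label{eqflat}
(\exp(e\,l_0)-1)\exp(2e/\sqrt\pi)\geq2 .
\end{equation}
If $l_0\leq1/3$, then
$$\frac{\sqrt\pi}2\left(\log\frac1{l_0}-\log\log\frac1{l_0}\right)\leq e\leq\frac{2\log(24g-12)}{l_0}.$$
\end{Thm}
\begin{proof}
In the notation of Section \ref{seccollar}, choose $\gamma\notin Z$ and points $z\in A$, $z'\in\gamma A$ at distance $2w$. The elements $\alpha$ and $\gamma\alpha\gamma^{-1}$ do not commute. So we have a barbell with parameters $l_0,l_0,2w$. Lemmas \ref{lemlower} and \ref{lemcollar}(3) give \eqref{eqflat}.

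Put $L=\log(1/l_0)>1$. The lower bound is clear if $e\geq L$. If $e<L$, then $e\,l_0<1$, so $\exp(e\,l_0)-1\leq2Ll_0$. Now \eqref{eqflat} gives $2e/\sqrt\pi\geq L-\log L$. The upper bound is Theorem \ref{thmsys}.
\end{proof}

\begin{Cor}\label{corhdim}
There is $C=C(g)$ such that all $S\in\Q_g$ satisfy
$$C^{-1}\rho(S)b(S)\leq\hdim(S)\leq C\rho(S)b(S).$$
If $l_0(S)\leq1/3$, then also $C^{-1}\log(1/l_0(S))\leq\hdim(S)\leq C\,l_0(S)^{-2}$.
\end{Cor}
\begin{proof}
The first claim follows from \eqref{eqhdim} and Corollary \ref{corratio}. For the second, by \eqref{eqhdim} and Theorem \ref{thmflat}, it suffices to show that
$$(6\pi(g-1))^{-1/2}\leq\rho(S)\leq\frac4{\pi l_0(S)}.$$
The cone angles add up to at most $12\pi(g-1)$, and the straight segments of length at most $\rho(S)$ from the singularities cover $S$. This gives the left inequality. Along a segment realizing the diameter $D$ there are at least $D/l_0$ disjoint embedded open balls of radius $l_0/2$. Each has area at least $\pi l_0^2/4$. Hence $\rho(S)\leq D\leq4/(\pi l_0)$.
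\end{proof}

The next two families prove the sharpness claims of the introduction. They are built from slits and from one-cylinder Strebel differentials, both standard constructions.

\begin{Prop}\label{propex}
For every $g\geq2$ and all small $\epsilon>0$ there are $S_\epsilon,T_\epsilon\in\Q_g$ with $l_0(S_\epsilon)=l_0(T_\epsilon)=\epsilon$ and the following properties.
\begin{enumerate}
\item $\rho(S_\epsilon)$ is bounded, and as $\epsilon\to0$
$$e(S_\epsilon)\leq\left(\sqrt{g\tan(\pi/4g)}+o(1)\right)\log(1/\epsilon).$$
\item $\mu(T_\epsilon)=\epsilon$, $b(T_\epsilon)=\log(3)/\epsilon$, $\rho(T_\epsilon)\geq1/(2g\epsilon)$, and
$$e(T_\epsilon)\geq2\log(2g-1)/\epsilon .$$
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $P$ be the regular $4g$-gon of area 1. Its inradius $w$ satisfies $1/(2w)=\sqrt{g\tan(\pi/4g)}$. Take two copies $P_1,P_2$ of $P/\{\pm1\}$. Each has $2g$ sides and a center of angle $\pi$. Glue each side of $P_1$ to the parallel side of $P_2$ by a half-translation.

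Number the vertices of each $P_i$ modulo $2g$. The $j$-th vertex of $P_1$ is identified with the $(j\pm1)$-th vertices of $P_2$. So the sides form a graph $G$ with two vertices, each of angle $(2g-1)\pi$, and $2g$ edges joining one to the other. The resulting surface $Y$ has genus $g-1$.

Cut a horizontal slit of length $\epsilon/2$ from the center of each $P_i$. Glue the two resulting boundary circles to each other, tip to tip and compatibly with the orientation. The centers become a regular point and the tips become a point of angle $4\pi$. We obtain $S_\epsilon\in\Q_g$, and $\rho(S_\epsilon)$ is bounded.

The glued circle is a closed geodesic $c$ of length $\epsilon$. It is the core of the open annulus $S_\epsilon-G$, which contains the open $(w-\epsilon/2)$-neighborhood of $c$. Thus distinct lifts of $c$ have distance at least $2w-\epsilon$.

Fix $0<\vartheta<w/4$. Away from the slits, $S_\epsilon$ agrees with the fixed surface $Y$. So there is $\kappa\in(0,\vartheta)$, independent of small $\epsilon$, such that every essential loop shorter than $\kappa$ is based within $\vartheta$ of $c$. Such a loop stays in the annulus. Hence, if $\gamma\neq1$ and $|\gamma|_z<\kappa$, then $z$ is within $\vartheta$ of a unique lift of $c$, and $\gamma$ preserves this lift. It follows that $\mu(S_\epsilon)\geq\kappa$ and $l_0(S_\epsilon)=\epsilon$.

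Consider a barbell with $l=|\alpha|_z\leq l'=|\beta|_{z'}$, with $\tau=d(z,z')$, and with entropy $h>\max\{1,\log(3)/\kappa\}$. Then $l<\kappa$. So $z$ is within $\vartheta$ of a lift $\tilde c$ which is preserved by $\alpha$, and hence not by $\beta$. Also $\exp(hl)-1\geq\epsilon$ and $\exp(hl')-1\geq\epsilon$. Put $\Delta=2w-\epsilon-2\vartheta$. There are two cases.
\begin{enumerate}[(a)]
\item If $l'<\kappa$, then $z'$ is within $\vartheta$ of another lift, so $\tau\geq\Delta$. Equation \eqref{eqbarbell} gives $\epsilon^2\exp(2h\Delta)\leq4$.
\item If $l'\geq\kappa$, then $\exp(hl')-1\geq\frac23\exp(hl')$. Since $\beta z$ is within $\vartheta$ of $\beta\tilde c\neq\tilde c$, we have $l'+2\tau\geq|\beta|_z\geq\Delta$. Equation \eqref{eqbarbell} gives $\epsilon\exp(h\Delta)\leq6$.
\end{enumerate}
In both cases $h\leq\log(6/\epsilon)/\Delta$. For small $\epsilon$ this bounds $b(S_\epsilon)$. Since $\mu(S_\epsilon)\geq\kappa$, Theorem \ref{thmmain} gives
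$$e(S_\epsilon)\leq\log(6/\epsilon)/\Delta+O(\log\log(1/\epsilon)).$$
Let $\epsilon\to0$ and then $\vartheta\to0$.

(2) Give each edge of $G$ the length $\epsilon/2$. Replace $P_1$ and $P_2$ by a single horizontal cylinder of circumference $g\epsilon$ and height $1/(g\epsilon)$, attached along the two boundary cycles compatibly with the orientation. This gives $T_\epsilon\in\Q_g$ with two singularities of angle $2g\pi$, and $\rho(T_\epsilon)\geq1/(2g\epsilon)$.

A closed geodesic crosses the cylinder, is parallel to its core, or lies in $G$. Reduced edge paths in $G$ are local geodesics. For small $\epsilon$ it follows that $l_0(T_\epsilon)=\epsilon$. Three edges of $G$ give two non-commuting loops of length $\epsilon$ at one vertex. So $\mu(T_\epsilon)=\epsilon$, and $b(T_\epsilon)=\log(3)/\epsilon$ by Lemma \ref{lemlower}. Finally, the universal cover of $G$ is a $2g$-regular tree with edges of length $\epsilon/2$, and it embeds isometrically in $\tilde T_\epsilon$. This gives the bound on $e(T_\epsilon)$.
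\end{proof}

Note that $\sqrt{g\tan(\pi/4g)}\to\sqrt\pi/2$ as $g\to\infty$. By \eqref{eqhdim}, $\hdim(S_\epsilon)$ has order $\log(1/\epsilon)$ and $\hdim(T_\epsilon)$ has order $\epsilon^{-2}$. We finish with arbitrary cone angles.

\begin{Thm}\label{thmcone}
Let $S_i$ be cone surfaces of genus $g$, each with at most $n$ cone points. Then $e(S_i)\to\infty$ if and only if $l_0(S_i)\to0$.
\end{Thm}
\begin{proof}
One direction is Theorem \ref{thmsys}. For the other, assume that $e(S)\leq H$. We bound $l_0(S)$ from below in terms of $n$ and $H$, using the notation of Section \ref{seccollar}.

Take a segment of length $2w$ from $A$ to $\gamma A$, where $\gamma\notin Z$. For $0\leq u\leq w$ consider its two points at distance $u$ from the midpoint. With $\alpha$ and $\gamma\alpha\gamma^{-1}$ they form a barbell. Its arc has length $2u$, and by Lemma \ref{lemcollar}(2) its loops have length at most $V(w-u)$. Lemma \ref{lemlower} gives
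$$V(w-u)\geq\psi(u):=H^{-1}\log(1+2\exp(-2Hu)).$$
Suppose that $V$ is linear on $[w-u',w-u]$. Its integral over this interval is at least $(u'-u)\psi(u)/2$ and at most 1. So $u'\leq u+2/\psi(u)$, and the right side increases with $u$. There are at most $n+1$ linear pieces, so $w\leq w_0$ for some $w_0=w_0(n,H)$. Hence $2l_0(S)=V(0)\geq\psi(w_0)$.
\end{proof}

The bound on the number of cone points cannot be dropped. Metrics of constant curvature and area 1 have constant entropy and arbitrarily short closed geodesics. They are uniform limits of cone surfaces, obtained by replacing the triangles of fine geodesic triangulations by euclidean ones and rescaling.

\begin{thebibliography}{BCGS}
\bibitem[BM]{BM} F. Balacheff and L. Merlin, \textit{A curvature-free $\log(2k-1)$ theorem}, arXiv:1909.06124.
\bibitem[BE]{BE} T. Barthelm\'e and A. Erchenko, \textit{Flexibility of geometrical and dynamical data in fixed conformal classes}, arXiv:1709.09234.
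\bibitem[BCGS]{BCGS} G. Besson, G. Courtois, S. Gallot and A. Sambusetti, \textit{Curvature-free Margulis lemma for Gromov-hyperbolic spaces}, arXiv:1712.08386.
\bibitem[BH]{BH} M. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[Cer]{Cer} F. Cerocchi, \textit{Margulis lemma, entropy and free products}, arXiv:1204.1619.
\bibitem[Coo]{Coo} M. Coornaert, \textit{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.
\bibitem[Dan]{Dan} K. Dankwart, \textit{Volume entropy and the Gromov boundary of flat surfaces}, arXiv:1101.1795.
\bibitem[DLR]{DLR} M. Duchin, C. Leininger and K. Rafi, \textit{Length spectra and degeneration of flat metrics}, Invent. Math. 182 (2010), 231--277.
\bibitem[Hop]{Hopf} H. Hopf, \textit{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. 9 (1937), 303--319.
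\bibitem[KS]{KS} M. Katz and S. Sabourau, \textit{Entropy of systolically extremal surfaces and asymptotic bounds}, Ergodic Theory Dynam. Systems 25 (2005), 1209--1220.
\bibitem[MZ]{MZ} G. Martone and T. Zhang, \textit{Positively ratioed representations}, arXiv:1609.01245.
\bibitem[Mye]{My} S. B. Myers, \textit{Connections between differential geometry and topology II. Closed surfaces}, Duke Math. J. 2 (1936), 95--102.
\bibitem[NR]{NR} D. Ntalampekos and M. Romney, \textit{Polyhedral approximation of metric surfaces and applications to uniformization}, Duke Math. J. 172 (2023); arXiv:2107.07422.
\bibitem[Sab]{Sab} S. Sabourau, \textit{Systolic volume and minimal entropy of aspherical manifolds}, J. Differential Geom. 74 (2006), 155--176.
\end{thebibliography}
\end{document}
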